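# A short proof that slopes of large denominator characterize a knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sorya proved that for every knot $K\subset S^3$, all slopes $p/q$ with $|q|$ sufficiently large are characterizing. We give a short proof that covers all knots and uses no earlier result on characterizing slopes. The main step previously required the cyclic surgery theorem and an analysis of the Seifert fillings of pattern spaces. We replace both by a finiteness argument on a single torus.

## 1. Introduction

Knots are unoriented and taken up to isotopy, and $U$ is the unknot. We write $E(K)$ for the exterior of $K$, $\mu_K$ and $\lambda_K$ for its meridian and longitude, and $K(p/q)$ for the result of $p/q$-surgery. Surgery slopes are in lowest terms with $q>0$. The symbol $\cong$ means orientation-preserving homeomorphism. A slope $p/q$ is *characterizing* for $K$ if $K(p/q)\cong K'(p/q)$ implies $K=K'$.

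**Theorem 1 (Sorya [So]).** *For every knot $K$ there is a constant $q_0(K)$ such that every slope $p/q$ with $q>q_0(K)$ is characterizing for $K$.*

### Previous proofs

The unknot case is due to Kronheimer, Mrowka, Ozsváth and Szabó [KMOS], and the torus knot case to McCoy [Mc]. Lackenby [La] proved the theorem for hyperbolic knots, and for all knots when $|p|\le q$. Sorya completed the proof by treating satellites. Wakelin [Wak] and Sorya–Wakelin [SW] then made the constant explicit.

For large $q$, the core of the surgery torus lies in one JSJ piece of $K(p/q)$, called the *surgered piece*. The main difficulty is to show that a homeomorphism $K(p/q)\to K'(p/q)$ matches the surgered pieces. Sorya does this in [So, §§4–5]. She divides patterns into three classes, controls which fillings of a whole pattern space are Seifert fibred, and applies the cyclic surgery theorem. The argument of [SW] shortens part of this, but it still relies on that analysis of fillings [So, Proposition 5.8] and on the cyclic surgery theorem.

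### What is new

Our main contribution is a local proof of this step (Proposition 5). If the surgered pieces are not matched, the only difficult case produces a JSJ torus of $E(K)$ that carries the meridian $\alpha$ of a companion of $K'$. The two pieces adjacent to this torus confine $\alpha$ to a finite set depending only on $K$. Homology forces $\alpha$ to leave every finite set as $q$ grows.

This argument needs no division of patterns into classes, no analysis of pattern space fillings, and no appeal to the cyclic surgery theorem. We also use no sharp bounds on exceptional fillings, and we replace the appeals to [KMOS] and [Mc] by two short divisibility arguments.

The local argument does not require the two slopes to be equal, so it gives a further result. Call $(K,p/q)$ *reduced* unless $K$ is an $(r,s)$-cable or a nontrivial $(r,s)$-torus knot with $|p-qrs|=1$.

**Theorem 2.** *Let $J$ be a hyperbolic or satellite knot. There is a constant $q_1(J)$ with the following property. If $(J,p/q)$ and $(J',p'/q')$ are reduced, $q,q'>q_1(J)$, and $J(p/q)\cong J'(p'/q')$, then $J=J'$ and $p/q=p'/q'$.*

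For hyperbolic $J$ and $J'$ this follows from [La, Theorem 1.3]. See [KS] for other results on surgeries with different slopes.

Several ideas come from earlier work. The plan of locating the surgered piece is Lackenby's and Sorya's. Lemmas 3 and 4 are a version of [So, Proposition 3.6], inequality (2) corresponds to [So, Lemma 4.3], and §5 follows [So, §6]. Recognizing the core as a short geodesic goes back to [BHW], and universal filling bounds were used for this purpose in [Wak, SW]. Orders of exceptional fibres are compared in [Mc, So]. We prove everything we need from the standard facts in §2. We do not recover the explicit constants of [So, SW].

## 2. Standard facts

Manifolds are compact and oriented. *Hyperbolic* means that the interior has a complete hyperbolic metric of finite volume; such a manifold is not Seifert fibred. The distance between slopes is denoted $\Delta$. If $\partial X$ is one torus, the *rational longitude* $\ell_X$ is the unique slope of finite order in $H_1(X)$.

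**(F1) Knot complements** [GL]. An orientation-preserving homeomorphism $E(K)\to E(K')$ between exteriors of nontrivial knots extends over $S^3$. Hence $K=K'$, and each slope $p/q$ is sent to $p/q$.

**(F2) Seifert manifolds** [Ja, Chapter VI], [Ha, §2.1], [Br].

- A Seifert manifold with nonempty boundary, other than the solid torus, is irreducible and has incompressible boundary. Its fibration is unique up to isotopy unless it is $T^2\times I$ or the twisted $I$-bundle over the Klein bottle.
- The latter has two fibrations. One is over the disc with two cone points of order 2. The other is over the Möbius band, and its fibre is the rational longitude.
- A Seifert manifold over $S^2$ with three cone points is irreducible and has noncyclic fundamental group. Any two such fibrations of it have the same cone orders.
- If the lens spaces $U(p/m)$ and $U(p/n)$ satisfy $U(p/m)\cong U(p/n)$, then $m\equiv n^{\pm1}\pmod p$.

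**(F3) JSJ decompositions** [AFW, Chapter 1]. The JSJ tori of an irreducible manifold with empty or toral boundary are unique up to isotopy. Suppose disjoint incompressible tori cut a manifold into irreducible pieces, each hyperbolic or Seifert and none equal to $T^2\times I$. These are the JSJ tori if and only if no two adjacent pieces admit Seifert fibrations with the same fibre slope on a common torus.

**(F4) Knot exteriors** [Bu, Theorem 4.18], [Go, §7]. For coprime $r,s$ with $s\ge2$, the cable $K=C_{r,s}(L)$ is the curve $r\mu_L+s\lambda_L$. Its exterior is $V\cup E(L)$. The *cable space* $V$ fibres over an annulus with one cone point of order $s$. Its fibre has slope $rs$ on $\partial E(K)$ and slope $r/s$ on $\partial E(L)$.

Let $K$ be any nontrivial knot. Each JSJ torus of $E(K)$ cuts off the exterior of a nontrivial knot. The *outer piece* $Y$, which contains $\partial E(K)$, has one of four types. We also call this the type of $K$.

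- *Hyperbolic type:* $Y$ is hyperbolic, and $Y(\mu_K)$ is $S^3$ or the exterior of an unlink.
- *Composite type:* $Y=P\times S^1$, where $P$ is planar with at least three boundary circles, and $\mu_K$ is a fibre.
- *Cable type:* $K=C_{r,s}(L)$ with $L\ne U$, and $Y=V$.
- *Torus type:* $K=T_{r,s}=C_{r,s}(U)$ with $|r|\ge2$. Here $Y=E(K)$ fibres over a disc with cone orders $|r|$ and $s$, and the fibre has slope $rs$.

In the last two cases the description as a cable is unique, apart from interchanging the parameters of a torus knot. We fix one description for each such knot.

By this list and (F2), every Seifert JSJ piece of $E(K)$ has a unique fibration. The list also shows:

> **(∗)** If $Y$ is hyperbolic, then $Y(\mu_K)$ is not hyperbolic. If $Y$ is Seifert, then $\mu_K$ has distance at most 1 from its fibre.

**(F5) Filling a fixed hyperbolic manifold** (Thurston [Th]; see [BP, Chapter E], or the statement in [La, Theorem 2.1]). A hyperbolic manifold $W$ has a finite set of *bad* slopes and a constant $\varepsilon>0$ with the following property. Fill any subset of its boundary tori, possibly empty, along slopes that are not bad. The result is hyperbolic, and every simple closed geodesic in it of length less than $\varepsilon$ is the core of a filling torus.

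**(F6) Universal filling** (Hodgson–Kerckhoff [HK]). For every $\varepsilon>0$ there is $N(\varepsilon)\ge2$ with the following property. Suppose $Y$ is hyperbolic, $\mu$ and $\sigma$ are slopes on one boundary torus, $Y(\mu)$ is not hyperbolic, and $\Delta(\mu,\sigma)>N(\varepsilon)$. Then $Y(\sigma)$ is hyperbolic, and the core is a geodesic of length less than $\varepsilon$.

To obtain this form, let $\hat L$ denote length on the cusp torus scaled to area 1. If $\hat L(\sigma)\ge11$, then $Y(\sigma)$ is hyperbolic and the core is a geodesic of length less than $2\pi/(\hat L(\sigma)^2-28.78)$ [FPS, Theorem 5.17 and Corollary 6.13]. Thus $\hat L(\mu)<11$. Since $\hat L(\mu)\hat L(\sigma)\ge\Delta(\mu,\sigma)$, we get $\hat L(\sigma)>\Delta(\mu,\sigma)/11$, and (F6) follows.

## 3. The surgered piece

Let $K=C_{r,s}(L)$ and $q\ge2$. Then $p-qrs\neq0$, so the filled cable space $X=V(p/q)$ fibres over a disc with cone orders $s$ and $|p-qrs|$.

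In $H_1(V)$ we have $\mu_L=s\mu_K$ and $\lambda_K=s\lambda_L$. Hence $p\mu_L+qs^2\lambda_L=s(p\mu_K+q\lambda_K)$ vanishes in $H_1(X)$, and
$$\ell_X\ \text{ has slope }\ p/(qs^2)\ \text{ on }\partial E(L).\tag{1}$$
Since $p$ and $q$ are coprime, it follows that
$$\Delta(\mu_L,\ell_X)\ge q.\tag{2}$$

**Lemma 3.** *Let $K$ be a knot and $q\ge3$. There is a reduced pair $(J,p/(qt^2))$ with $K(p/q)\cong J(p/(qt^2))$, where either $t=1$ and $K=J$, or $K=C_{r,t}(J)$ and $|p-qrt|=1$. The data $J$, $t$ and $p/q$ determine $K$. For fixed $K$ there are at most two possibilities for $(J,t)$.*

*Proof.* If $(K,p/q)$ is reduced, take $(J,t)=(K,1)$. Otherwise $K=C_{r,t}(J)$ with $|p-qrt|=1$. Then $V(p/q)$ is a solid torus with meridian $p/(qt^2)$, by (1). This fraction is in lowest terms, and $K(p/q)\cong J(p/(qt^2))$.

If the new pair were not reduced, we would have $|p-qt^2n|=1$ for some integer $n$. Then $q\,|rt-t^2n|\le2$, so $r=tn$. This is impossible because $\gcd(r,t)=1$ and $t\ge2$.

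When $t\ge2$, the integer $rt$ is the nearest integer to $p/q$, so $r$ is determined. The last assertion holds because we fixed the cable description of $K$. ∎

For a nontrivial knot $J$ with outer piece $Y$, we call $X=Y(p/q)$ the *surgered piece*. We write $c\subset X$ for the core of the filling torus.

**Lemma 4.** *Let $(J,p/q)$ be reduced, with $J\ne U$ and $q>N(1)$. The JSJ pieces of $J(p/q)$ are $X$ and the non-outer pieces of $E(J)$, and $\pi_1(J(p/q))$ is not cyclic. If $Y$ is hyperbolic, so is $X$. Otherwise the fibration of $Y$ extends over $X$, as follows.*

- *Composite type: $X$ has at least two boundary tori, and $c$ is its only exceptional fibre, of order $q$.*
- *Cable type: $X$ fibres over a disc with cone orders $s$ and $|p-qrs|\ge2$.*
- *Torus type: $X$ fibres over $S^2$ with cone orders $|r|$, $s$ and $|p-qrs|\ge2$.*

*In particular, $X$ determines the type of $J$.*

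*Proof.* The hyperbolic case follows from (∗) and (F6). In the Seifert cases the fibration extends, and the order of $c$ is the distance from $p/q$ to the fibre. This gives the list. In every case $X$ is irreducible, has empty or incompressible boundary, and is not $T^2\times I$.

By (F3), it remains to check that no fibration of $X$ matches that of a neighbouring piece. The fibration extended from $Y$ does not, because it did not match in $E(J)$. By (F2), the only other fibration to consider is over the Möbius band, with $J=C_{r,s}(L)$ and fibre $\ell_X$. This fibre has distance at least $q>1$ from $\mu_L$, by (2). The neighbour is the outer piece of $E(L)$, whose fibre, if it has one, is at distance at most 1 from $\mu_L$, by (∗). So they do not match.

Finally, $J(p/q)$ contains an incompressible torus, or is hyperbolic, or fibres over $S^2$ with three cone points. In each case its fundamental group is not cyclic. ∎

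## 4. Homeomorphisms preserve the surgered piece

Fix a nontrivial knot $J$. In this section and the next, *large* means larger than a constant depending only on $J$.

Choose $\varepsilon>0$ and a finite set of bad slopes so that (F5) holds for every hyperbolic piece of $E(J)$. For large $q$ and $q'$, the slope $p/q$ is not bad and $q,q'>\max\{N(1),N(\varepsilon)\}$.

**Proposition 5.** *Let $(J,p/q)$ and $(J',p'/q')$ be reduced, with $q$ and $q'$ large, and let $f\colon J(p/q)\to J'(p'/q')$ be a homeomorphism. Then $J'\neq U$, and after an isotopy $f$ maps the surgered piece $X$ onto the surgered piece $X'$. In particular, $J$ and $J'$ have the same type.*

*Proof.* By Lemma 4 the fundamental group is not cyclic, so $J'\ne U$ and Lemma 4 applies to both pairs. Isotope $f$ so that it maps JSJ pieces to JSJ pieces.

Suppose that $Z=f^{-1}(X')$ is not $X$. Then $Z$ is one of the finitely many non-outer pieces of $E(J)$. Three of the four types of $J'$ are excluded at once.

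- *Torus type:* $X'$ is closed, but $Z$ is not.
- *Composite type:* $X'$ has an exceptional fibre of order $q'$. The unique fibration of $Z$ has no such fibre when $q'$ is large.
- *Hyperbolic type:* $X'$ has a simple closed geodesic shorter than $\varepsilon$, by (F6). By (F5), $Z$ has none. This contradicts Mostow–Prasad rigidity.

So $J'=C_{r',s'}(L')$ with $L'\ne U$, and $f$ maps the torus $\partial Z$ to $\partial E(L')$. Consider the slope $\alpha=f^{-1}(\mu_{L'})$ on $\partial Z$. By (2),
$$\Delta(\alpha,\ell_Z)\ge q'.\tag{3}$$
We show that $\alpha$ lies in a finite set depending only on $J$ and $Z$. This contradicts (3) for large $q'$.

Let $W$ be the piece of $E(J)$ on the other side of $\partial Z$, and let $W^*$ be the corresponding piece of $J(p/q)$. Thus $W^*=W(p/q)$ if $W$ is the outer piece, and $W^*=W$ otherwise. Since $f$ maps $W^*$ onto the outer piece of $E(L')$, property (∗) holds for the piece $W^*$ and the slope $\alpha$.

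*Suppose $W$ is hyperbolic.* Then $W^*$ is hyperbolic, so $W^*(\alpha)$ is not, by (∗). Now $W^*(\alpha)$ is the filling of $W$ along $\alpha$, or along both $\alpha$ and $p/q$. As $p/q$ is not bad, $\alpha$ is one of the finitely many bad slopes of $W$.

*Suppose $W$ is Seifert.* Let $g$ and $h$ be the fibre slopes of $W$ and $Z$ on $\partial Z$. They are distinct, because $\partial Z$ is a JSJ torus of $E(J)$. The fibre of $W^*$ is still $g$, and $f(h)$ is the fibre $r'/s'$ of $X'$. Hence
$$\Delta(\alpha,g)\le1\qquad\text{and}\qquad\Delta(\alpha,h)=s',$$
the first by (∗). The number $s'$ is one of the two cone orders of the fixed piece $Z$. A class in $H_1(\partial Z)$ is determined by its intersection numbers with $g$ and $h$, so again there are only finitely many possibilities for $\alpha$. ∎

## 5. Proof of Theorem 2

Let $f\colon J(p/q)\to J'(p'/q')$ be an orientation-preserving homeomorphism. By Proposition 5, we may assume that $f(X)=X'$, and $J$ and $J'$ have the same type. By hypothesis this is not the torus type.

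**Hyperbolic or composite type.** We first arrange that $f(c)=c'$, where $c'$ is the core in $X'$.

In the composite case, $f|_X$ is isotopic to a fibre-preserving map by (F2), and $c$ and $c'$ are the only exceptional fibres.

In the hyperbolic case, $f|_X$ is homotopic to an isometry by Mostow–Prasad rigidity. By (F6), $c'$ is a geodesic shorter than $\varepsilon$. By (F5), its preimage under the isometry is $c$. If $X$ is closed, replace $f$ by the isometry. Otherwise $X$ is Haken and the homotopy can be replaced by an isotopy [Wal], so $f(c)$ is isotopic to $c'$.

In both cases, removing the cores gives an orientation-preserving homeomorphism $E(J)\to E(J')$ that takes $p/q$ to $p'/q'$. By (F1), $J=J'$ and $p/q=p'/q'$.

**Cable type.** Write $J=C_{r,s}(L)$ and $J'=C_{r',s'}(L')$. Then $f$ restricts to a homeomorphism $E(L)\to E(L')$. By (F1), $L=L'$ and $f$ preserves the coordinates of slopes on $\partial E(L)=\partial X$.

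By (F2), the fibration of $X$ over a disc is unique, so $f$ preserves its fibre slope. It also preserves the rational longitude. Using (1), we obtain
$$\frac rs=\frac{r'}{s'}\qquad\text{and}\qquad\frac p{qs^2}=\frac{p'}{q's'^2}.$$
Thus $(r,s)=(r',s')$, so $J=J'$ and $p/q=p'/q'$. ∎

## 6. Proof of Theorem 1

Suppose $K(p/q)\cong K'(p/q)$ with $q>N(1)$. Lemma 3 gives reduced pairs with
$$J(p/(qt^2))\cong J'(p/(qt'^2)).$$
For fixed $K$ there are at most two possibilities for $(J,t)$. We may therefore take $q$ larger than any given constant depending on $(J,t)$. By Lemma 3, if $(J,t)=(J',t')$ then $K=K'$.

**Case 1: $J$ is a hyperbolic or satellite knot.** Theorem 2 gives $J=J'$ and $t=t'$.

**Case 2: $J=T_{a,b}$ is a nontrivial torus knot.** By Proposition 5, $J'=T_{a',b'}$ is one too. Put
$$d=p-qt^2ab,\qquad d'=p-qt'^2a'b'.$$
By Lemma 4 and (F2), the multisets $\{|a|,b,|d|\}$ and $\{|a'|,b',|d'|\}$ are equal.

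Suppose $|d|\ne|d'|$. Then $|d'|\in\{|a|,b\}$ and $|d|\in\{|a'|,b'\}$, so $|d'|\le|ab|$ and $|a'b'|\ge2|d|$. Therefore
$$|d|+|ab|\ \ge\ |d-d'|\ =\ q\,|t'^2a'b'-t^2ab|\ \ge\ 2|d|-t^2|ab|,$$
which gives $|d|\le(t^2+1)|ab|$. Then $d-d'$ is a nonzero multiple of $q$ of absolute value at most $(t^2+2)|ab|$. This is impossible for large $q$.

Hence $|d|=|d'|$. Since $d+d'\equiv2p\not\equiv0\pmod q$, we have $d=d'$. It follows that $\{|a|,b\}=\{|a'|,b'\}$ and $t^2ab=t'^2a'b'$. So $t=t'$ and $ab=a'b'$, and thus $J=J'$.

**Case 3: $J=U$.** The fundamental group is cyclic, so $J'=U$ by Lemma 4. If $t=t'=1$, both knots are trivial. Otherwise we may assume $t'\ge2$: if $t'=1$, interchange $K$ and $K'$, which only replaces $t$ by 1 in the bound below.

So $K'=T_{r',t'}$ with $|r'|\ge2$ and $|p-qr't'|=1$. In particular, $qr'^2$ is the inverse of $qt'^2$ modulo $p$. The classification of lens spaces in (F2) now gives
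$$t^2\equiv u^2\pmod p\tag{4}$$
for some labelling $\{u,v\}=\{|r'|,t'\}$.

Multiply (4) by $qv$ and use $|p|=quv\pm1$. This shows that $p$ divides one of the integers $qvt^2\pm u$. Neither is zero, since $v\nmid u$. Hence $quv-1\le qvt^2+u$, so
$$u\le\frac{qvt^2+1}{qv-1}\le2t^2.$$
For $q\ge4t^4$ we therefore have $|u^2-t^2|<q\le|p|$, and (4) forces $t=u$.

Thus $t\ge2$ and $K=T_{r,t}$. Moreover $rt=r't'$, since both are the nearest integer to $p/q$. So $\{|r|,t\}=\{|r'|,t'\}$, and $r$ and $r'$ have the same sign. Hence $K=K'$. ∎
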